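\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bP}{{\bf P}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{\bf Examples}
\numberwithin{equation}{section}

\begin{document}
\title{Invariant forms mod $p$ and flat maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium proved that a rational map of degree at least two over a number field is conjugate to a power map, a Chebyshev polynomial up to sign, or a Latt\`es map, provided that infinitely many of its reductions have an invariant form. We give a short proof that uses neither cyclic covers nor orbifold theory. One inequality replaces the given forms by semi-invariant forms of weight $12$ and bounded degree. These pass to characteristic zero by the Nullstellensatz, and the map is then read off from the exponential or the Weierstrass function.
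\end{abstract}
\maketitle

\section{Background and statement of the Theorem}

Fix an algebraically closed field $k$ and a non-constant $\sigma \in k(t)$. A {\it form of weight} $\nu$ is an expression $\omega=f(t)(dt)^{\nu}$ with $f \in k(t)$. Throughout this note it is understood that $f \neq 0$ and that $\nu$ is a non-zero integer, of either sign. The pull-back of $\omega$ is
\[\sigma^*\omega=f(\sigma(t))\,\sigma'(t)^{\nu}(dt)^{\nu}.\]
As in \cite{Buium}, we call $\omega$ {\it invariant} if $\sigma^*\omega=\omega$, and {\it semi-invariant} if $\sigma^*\omega=\lambda\omega$ for some $\lambda \in k^{\times}$.

Suppose that $\sigma$ has coefficients in a number field $F \subset \bC$. For a finite place $\fp$ of $F$, let $k_{\fp}$ be an algebraic closure of the residue field. Outside a finite set of places, reducing the numerator and denominator of $\sigma$ gives a function $\bar{\sigma}_{\fp} \in k_{\fp}(t)$. Every element of $k_{\fp}^{\times}$ is a root of unity, so a semi-invariant form for $\bar{\sigma}_{\fp}$ has a power which is invariant. This is how invariant forms arise for the reductions of the following maps; cf.\ \cite{Buium}.

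\begin{example}\label{examples}
1) {\it Power maps}. These are the maps $t^{\pm d}$. The form $dt/t$ is semi-invariant.

2) {\it Chebyshev maps}. These are the maps $\pm Cheb_d$, where the polynomial $Cheb_d$ is defined by $Cheb_d(s+s^{-1})=s^d+s^{-d}$. The form $(dt)^2/(t^2-4)$ is semi-invariant.

3) {\it Latt\`es maps}. Let $E$ be a complex elliptic curve $y^2=x^3+ax+b$, with a group automorphism $\gamma_0$ of order $n=2,3,4$ or $6$. Put $u=x,y,x^2$ or $y^2$ respectively, so that $u$ identifies $E/\langle\gamma_0\rangle$ with $\bP^1$. A Latt\`es map is a rational function $\sigma$ such that
\[\sigma \circ u=u \circ (\tau_0+P_0),\]
where $\tau_0$ is an algebraic group endomorphism of $E$ and $P_0 \in E$ is fixed by $\gamma_0$. The form whose pull-back to $E$ is $(dx/y)^n$ is semi-invariant.
\end{example}

An element of $\bC(t)$ is {\it flat} if some M\"obius transformation conjugates it to a map in this list. Our purpose is to reprove the main result of \cite{Buium}.

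\begin{thm}[Buium]\label{main}
Let $F \subset \bC$ be a number field and let $\sigma \in F(t)$ have degree $d \geq 2$. If there are infinitely many places $\fp$ at which $\bar{\sigma}_{\fp}$ has a non-zero invariant form of non-zero weight, then $\sigma$ is flat.
\end{thm}

The forms at different places need not be related. Their weights may be unbounded, and may be divisible by the residue characteristic.

The proof occupies Section 2. Its idea is to divide the divisor of a form by the weight, as rational numbers, which makes the weight irrelevant. A single inequality leaves six possibilities for the quotient, all with denominators dividing $12$. The hypothesis thus becomes the solvability of one fixed system of polynomial equations modulo infinitely many places, and the system then has a complex solution. Over $\bC$, each of the six possibilities comes with an explicit periodic function that turns $\sigma$ into an affine map. The only outside results needed are the Nullstellensatz and the Weierstrass parametrization of elliptic curves.

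We close this section by comparing the argument with earlier work.

\begin{rem}
The proof in \cite{Buium}, suggested by Ihara, first makes the weight prime to $p$. It then constructs a cyclic cover of $\bP^1$, lifts $\bar{\sigma}_{\fp}$ to it, and analyzes covers of genus $0$ and $1$ separately in order to compute the orbifold of $\bar{\sigma}_{\fp}$. Finally it transfers the orbifold to characteristic zero and invokes the classification of Douady and Hubbard \cite{DH}. None of these steps is needed here: all the work in characteristic $p$ is done in Lemmas \ref{criterion}--\ref{twelve}, and Lemma \ref{complex} proves flatness directly. In \cite{Buium} the existence of a semi-invariant form over $\bC$ is a consequence of the Theorem. We establish it first and deduce the Theorem from it.
\end{rem}

\begin{rem}
Direct studies of the zeros and poles of semi-invariant forms have been made before. Buium mentions a preliminary version of \cite{Buium} based on such an analysis, which we have not seen. Saha \cite{Saha} bounds the number of zeros and poles for tame correspondences of unequal degrees. Closest to this note is the work of Garofali \cite{Garofali}, who classifies the complex rational maps with a semi-invariant form. He reaches the six cases of Lemma \ref{six} through three separate estimates on orders followed by a case analysis of the possible ramification, and he concludes using torsors over orbifolds. The statements of Lemmas \ref{six} and \ref{complex} are therefore known over $\bC$. Our contribution is their short proofs and the passage through weight $12$.
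\end{rem}

{\it Acknowledgments.} The local formula behind Lemma \ref{criterion} is standard and appears in \cite{Buium} and \cite{Garofali}. Counting degrees over a backward invariant finite set is a familiar device, used in \cite[Section 3]{Garofali}; the saving in Lemma \ref{six} comes from the choice of the set. The periodic functions in Lemma \ref{complex} are classical in this context and go back to Latt\`es and Ritt \cite{Ritt}. The argument with periods at the end of that lemma follows Milnor \cite[Section 3]{Milnor}.

\section{Proof of the Theorem}

In the first three lemmas, $\sigma \in k(t)$ has degree $d \geq 2$, and $k$ is algebraically closed of characteristic $0$ or $p>d$. We write $\bP^1=k \cup \{\infty\}$, and $e_{\sigma}(B)$ for the ramification index of $\sigma$ at $B$. Thus $\sum_{\sigma(B)=A}e_{\sigma}(B)=d$ for every $A \in \bP^1$.

To a form $\omega$ of weight $\nu$ we attach its {\it angle function}
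\[\theta_{\omega}:\bP^1 \rightarrow \bQ, \qquad \theta_{\omega}(A)=1+\frac{\ord_A(\omega)}{\nu}.\]
Its values are rational numbers whatever the characteristic of $k$, and all but finitely many of them are $1$. Since $dt$ has a double pole at $\infty$ and no other zeros or poles, the divisor of $\omega$ has degree $-2\nu$. Hence
\begin{equation}\label{sum}
\sum_{A \in \bP^1}\bigl(1-\theta_{\omega}(A)\bigr)=2.
\end{equation}

\begin{lem}\label{criterion}
A form $\omega$ is semi-invariant for $\sigma$ if and only if
\begin{equation}\label{angle}
\theta_{\omega}(B)=e_{\sigma}(B)\,\theta_{\omega}(\sigma(B)) \quad \text{for all } B \in \bP^1.
\end{equation}
In particular, if two forms, of any weights, have the same angle function and one of them is semi-invariant, then so is the other.
\end{lem}

\begin{proof}
Let $r=e_{\sigma}(B)$ and let $s$ be a local parameter at $A=\sigma(B)$. Then $s \circ \sigma$ has order $r$ at $B$. As $1 \leq r \leq d$, the integer $r$ is non-zero in $k$, so $d(s \circ \sigma)$ has order $r-1$. Therefore
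\[\ord_B(\sigma^*\omega)=r\ord_A(\omega)+\nu(r-1),\]
that is, $\theta_{\sigma^*\omega}(B)=r\,\theta_{\omega}(A)$. So (\ref{angle}) says that the rational function $\sigma^*\omega/\omega$ has no zeros or poles, which means that it is a non-zero constant.
\end{proof}

The next lemma is the key step. We use the convention $1/\infty=0$.

\begin{lem}\label{six}
Let $\omega$ be semi-invariant for $\sigma$. At the points where $\theta_{\omega} \neq 1$, the values of $1/\theta_{\omega}$ form, up to order, one of the lists
\[(\infty,\infty),\quad (2,2,\infty),\quad (2,2,2,2),\quad (3,3,3),\quad (2,4,4),\quad (2,3,6).\]
\end{lem}

\begin{proof}
Write $\theta=\theta_{\omega}$, and put
\[M=\{1,\tfrac12,\tfrac13,\dots\} \cup \{0\}, \qquad T=\{A \in \bP^1 \ |\ \theta(A) \notin M\}.\]
The set $T$ is finite because $1 \in M$. The set $M$ is closed under division by positive integers, so by (\ref{angle}) the condition $B \notin T$ implies $\sigma(B) \notin T$. In other words $\sigma^{-1}(T) \subset T$. Using (\ref{angle}) again,
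\[\sum_{B \in T}|\theta(B)| \ \geq\ \sum_{A \in T}\ \sum_{\sigma(B)=A}e_{\sigma}(B)\,|\theta(A)| \ =\ d\sum_{A \in T}|\theta(A)|.\]
Since $d \geq 2$ and $\theta$ has no zero on $T$, the set $T$ is empty.

Equation (\ref{sum}) now reads $\sum_i(1-1/m_i)=2$, with $m_i \in \{2,3,\dots,\infty\}$. Each term lies in $[\frac12,1]$, so there are two, three or four terms. Two terms force $(\infty,\infty)$ and four force $(2,2,2,2)$. For three terms we have $1/m_1+1/m_2+1/m_3=1$, say with $m_1 \leq m_2 \leq m_3$. Then either $m_1=m_2=m_3=3$, or $m_1=2$ and $m_2 \in \{2,3,4\}$. This gives the other four lists.
\end{proof}

We call the list in Lemma \ref{six} the {\it signature} of $\omega$.

\begin{lem}\label{twelve}
If $\sigma$ has a semi-invariant form, then there are a monic $q \in k[t]$ of degree at most $24$ and a constant $c \in k$ such that
\begin{equation}\label{ode}
q(\sigma(t))=c\,\sigma'(t)^{12}\,q(t).
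\end{equation}
\end{lem}

\begin{proof}
Let $\theta$ be the angle function of the form. By Lemma \ref{six} the numbers $12(1-\theta(A))$ are non-negative integers, and by (\ref{sum}) they add up to $24$. So
\[q(t)=\prod_{A \in k}(t-A)^{12(1-\theta(A))}\]
is a monic polynomial of degree at most $24$. The angle function of $(dt)^{12}/q(t)$ agrees with $\theta$ on $k$, and then also at $\infty$ by (\ref{sum}). By Lemma \ref{criterion} this form is semi-invariant, which gives (\ref{ode}).
\end{proof}

We now turn to $k=\bC$, and recall the facts we need about the Weierstrass function \cite[Chapter VI]{Silverman}. If $t^3+at+b$ has distinct roots, there is a unique lattice $\Lambda \subset \bC$ for which $x=\wp_{\Lambda}(z)$ and $y=\frac12\wp'_{\Lambda}(z)$ satisfy $y^2=x^3+ax+b$. These functions identify the group $\bC/\Lambda$ with the elliptic curve $E$ having that equation, and each of them has $\Lambda$ as its set of poles. Any $\alpha \in \bC$ with $\alpha\Lambda \subset \Lambda$ acts on $E$ as an algebraic group endomorphism. Note that
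\[x'=2y, \qquad y'=3x^2+a.\]
For $\zeta \in \bC^{\times}$, the lattice $\zeta^{-1}\Lambda$ has functions $\zeta^2x(\zeta z)$, $\zeta^3y(\zeta z)$ and coefficients $\zeta^4a$, $\zeta^6b$. So if $\zeta^4a=a$ and $\zeta^6b=b$, uniqueness gives
\begin{equation}\label{symmetry}
\zeta\Lambda=\Lambda, \qquad x(\zeta z)=\zeta^{-2}x(z), \qquad y(\zeta z)=\zeta^{-3}y(z).
\end{equation}

\begin{lem}\label{complex}
If $\sigma \in \bC(t)$ has degree $d \geq 2$ and has a semi-invariant form $\omega$, then $\sigma$ is flat.
\end{lem}

\begin{proof}
Choose the row of the following table that contains the signature of $\omega$, and put $\eta=(dt)^n/R(t)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c}
\text{signature} & n & R(t) & (a,b) & u(z) & u'(z) & (u')^n/R(u)\\ \hline
(\infty,\infty) & 1 & t & & e^z & e^z & 1\\
(2,2,\infty) & 2 & t^2-4 & & e^z+e^{-z} & e^z-e^{-z} & 1\\
(2,2,2,2) & 2 & t^3+at+b & (a,b) & x & 2y & 2^2\\
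(3,3,3) & 3 & (t^2-1)^2 & (0,1) & y & 3x^2 & 3^3\\
(2,4,4) & 4 & t^3(t-1)^2 & (-1,0) & x^2 & 4xy & 4^4\\
(2,3,6) & 6 & t^3(t-1)^4 & (0,1) & y^2 & 6x^2y & 6^6
\end{array}
\]
The function $\theta_{\eta}$ equals $1-j/n$ at a root of $R$ of multiplicity $j$, and equals $(\deg R)/n-1$ at $\infty$. Its reciprocal therefore gives the signature of the row. A M\"obius transformation can move any three points to any three others. It can also move four points to $\infty$ and three numbers with sum zero; these numbers determine $(a,b)$ in the third row. Hence, after conjugating $\sigma$ and transporting $\omega$, we may assume $\theta_{\omega}=\theta_{\eta}$. By Lemma \ref{criterion}, $\sigma^*\eta=\lambda\eta$ for some $\lambda \in \bC^{\times}$.

Put $\zeta=e^{2\pi i/n}$, and in the first two rows put $\Lambda=2\pi i\bZ$. The meromorphic function $u$ has the following properties.
\begin{enumerate}
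\item[(i)] $u^*\eta$ is a non-zero constant times $(dz)^n$. This is the last column of the table; in the elliptic rows it follows from $y^2=x^3+ax+b$.
\item[(ii)] The group of periods of $u$ is exactly $\Lambda$. In the elliptic rows this holds because a period must preserve the set of poles.
\item[(iii)] $u(\zeta z)=u(z)$. In the elliptic rows this follows from (\ref{symmetry}).
\end{enumerate}

Take a disc $D \subset \bC$ on which $u$ is injective. Since $u$ omits at most two values, its image meets the non-empty open set $\sigma^{-1}(u(D))$. So the holomorphic function $g=(u|_D)^{-1} \circ \sigma \circ u$ is defined on some disc, where it satisfies $u \circ g=\sigma \circ u$. Pulling back $\eta$ by both sides and using (i), we find $(g')^n=\lambda$. Thus $g(z)=\alpha z+\beta$ with $\alpha \neq 0$, and by analytic continuation
\begin{equation}\label{affine}
\sigma(u(z))=u(\alpha z+\beta) \quad \text{for all } z \in \bC.
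\end{equation}
The left side is unchanged by $z \mapsto z+\ell$ for $\ell \in \Lambda$, and by $z \mapsto \zeta z$. Consequently
\[u(\alpha z+\beta+\alpha\ell)=u(\alpha z+\beta), \qquad u(\zeta\alpha z+\beta)=u(\alpha z+\beta)=u(\zeta\alpha z+\zeta\beta),\]
where the last equality is (iii). By (ii) we conclude that
\[\alpha\Lambda \subset \Lambda, \qquad \zeta\beta-\beta \in \Lambda.\]

In the first row, $\alpha \in \bZ$ and (\ref{affine}) says that $\sigma(t)=e^{\beta}t^{\alpha}$. So $\alpha=\pm d$, and $\kappa\,\sigma(t/\kappa)=t^{\pm d}$ for any $\kappa$ with $\kappa^{\alpha-1}=e^{\beta}$. In the second row, $\alpha \in \bZ$ and $e^{\beta}=\pm 1$. So $\sigma(s+s^{-1})=\pm(s^{\alpha}+s^{-\alpha})$, that is, $\sigma=\pm Cheb_d$. In the other rows, let $\tau_0$ and $\gamma_0$ be multiplication by $\alpha$ and by $\zeta$ on $E=\bC/\Lambda$, and let $P_0$ be the class of $\beta$. Then $\gamma_0$ has order $n$ and fixes $P_0$, and (\ref{affine}) is the equation that defines a Latt\`es map in Examples \ref{examples}.
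\end{proof}

It remains to pass from the reductions to characteristic zero.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\sigma=P/Q$ with $P,Q \in F[t]$ coprime, and choose $U,V \in F[t]$ with $UP+VQ=1$. After discarding finitely many places we may assume that the residue characteristics exceed $d$, that $P,Q,U,V$ have $\fp$-integral coefficients, and that the leading coefficients of $P$ and $Q$ are $\fp$-adic units. Then $\bar{\sigma}_{\fp}=\bar{P}/\bar{Q}$ has degree $d$, and Lemma \ref{twelve} applies to it. Hence there is one integer $m \leq 24$ such that, for infinitely many $\fp$, equation (\ref{ode}) for $\bar{\sigma}_{\fp}$ has a solution over $k_{\fp}$ with $q$ monic of degree $m$.

Take indeterminates $X_0,\dots,X_m$ and put $q(t)=t^m+X_1t^{m-1}+\dots+X_m$. With $c=X_0$, equation (\ref{ode}) multiplied by $Q^{24}$ becomes
\[Q^{24}\,q(P/Q)-X_0\,(P'Q-PQ')^{12}\,q(t)=0.\]
The left side is a polynomial in $t$. Its coefficients $h_1,\dots,h_N \in F[X_0,\dots,X_m]$ have, after reduction, a common zero over $k_{\fp}$ for infinitely many $\fp$. If they had no common zero over $\bC$, the Nullstellensatz would give an identity $\sum g_ih_i=1$ with $g_i \in F[X_0,\dots,X_m]$. This identity could be reduced modulo all but finitely many $\fp$, a contradiction.

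So (\ref{ode}) holds for $\sigma$ itself, with $q \in \bC[t]$ monic and $c \in \bC$. Since $q(\sigma(t)) \neq 0$, we have $c \neq 0$. The form $(dt)^{12}/q(t)$ is therefore semi-invariant for $\sigma$, and Lemma \ref{complex} shows that $\sigma$ is flat.
\end{proof}

\end{document}
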